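\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\title{A short proof of Wang's theorem on cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that a genus one knot in $S^3$ has no
truly cosmetic surgeries, and that reflectively cosmetic surgeries of the same
sign occur only at Mathieu's slopes. The slopes are found by an elementary
computation in the group ring of a cyclic group. The proof uses neither
cyclotomic units nor the detection of fibred knots.
\end{abstract}

\maketitle

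\section{Introduction}

For a knot $K\subset S^3$, write $S^3_{p/q}(K)$ for the result of
$p/q$--surgery on $K$. We write $\cong$ for orientation preserving
homeomorphism. Two distinct slopes $r,r'$ are \emph{truly cosmetic} if
$S^3_r(K)\cong S^3_{r'}(K)$, and \emph{reflectively cosmetic} if
$S^3_r(K)\cong -S^3_{r'}(K)$. In either case first homology shows that they
have the form $p/q$ and $p/q'$, in lowest terms, with the same $p>0$. Slopes
will always be written in this way.

Opposite slopes on an amphichiral knot are reflectively cosmetic. Mathieu
\cite{Mathieu} discovered that so are the slopes $(18k+9)/(3k+1)$ and
$(18k+9)/(3k+2)$ on the right-handed trefoil, for every $k\geq0$. The subject
of this paper is the following result.

\begin{thm}[Wang \cite{Wang}]\label{main}
Let $K\subset S^3$ have Seifert genus one, and let $p/q$ and $p/q'$ be distinct
slopes.
\begin{enumerate}
\item $S^3_{p/q}(K)\not\cong S^3_{p/q'}(K)$.
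\item Suppose that $S^3_{p/q}(K)\cong-S^3_{p/q'}(K)$ and $qq'>0$. Then
$p=18k+9$ and $\{|q|,|q'|\}=\{3k+1,3k+2\}$ for some integer $k\geq0$. The knot
Floer homology of $K$ is that of the right-handed trefoil if the slopes are
positive, and that of the left-handed trefoil if they are negative.
\end{enumerate}
\end{thm}

Wang starts from a theorem of Ozsv\'ath and Szab\'o \cite{OSrat}, which reduces
the problem to knots with the knot Floer homology of a trefoil. Reidemeister
torsion then gives an equation in cyclotomic numbers. He solves it by a long
case analysis based on theorems of Franz, Ennola and Dvornicich, and he removes
the unwanted solutions with plumbing computations and the Casson--Walker
invariant.

The shortest other route that we know is indicated in a remark in \cite{Wang}.
After the same reduction, Ghiggini's theorem \cite{Ghiggini} shows that $K$ is
fibred, hence a trefoil. One then appeals to the description of its surgeries
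\cite{Moser} and to the classification of the cosmetic pairs among them
\cite{Mathieu,Rong}. This replaces the number theory by fibredness detection
and the classification of Seifert fibred spaces. There has also been much
progress on truly cosmetic surgeries in arbitrary genus
\cite{NiWu,Hanselman,DLM}, and a recent preprint \cite{OpenAI} announces that
no nontrivial knot in $S^3$ has any. Those results do not address part (2).

The proof given here rests on the following observation. The correction terms
of the surgered manifold form an element $f$ of the group ring of its first
homology. The cores of the two surgery tori give two generators $c,c'$, and the
product $(1-c)(1-c')f$ can be computed from either surgery. Comparing the
answers shows that a polynomial
$$(1-t+t^2)(1+t+\dots+t^{b-1})\pmod{t^p-1}$$
is preserved, up to a shift, by the substitution $t\mapsto t^u$ that takes one
meridian to the other. Inspecting coefficients then restricts $u$, and with it
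the slopes.

Apart from basic properties of Heegaard Floer homology, we quote the rational
surgery formula, genus detection and the knot Floer homology of knots with
$L$--space surgeries. Both routes above need all three. Our only further input
is the classical surgery formula for the Casson--Gordon invariant. We use no
result of \cite{Wang}, and we prove the reduction of Ozsv\'ath and Szab\'o
rather than assume it.

Section~\ref{prelim} states the quoted results. Section~\ref{ring} contains the
group ring computation. Theorem~\ref{main} is proved in
Section~\ref{cosmetic}.

\medskip
\noindent\textbf{Remark.} As far as we know, the argument of
Section~\ref{ring} is new. The propositions of Section~\ref{cosmetic} are known
in substance. We give short proofs adapted to genus one, and name the sources
as they arise.

\section{Background from Heegaard Floer theory}\label{prelim}

Floer homology has coefficients in a field $\F$ unless $\Z$ is indicated. The
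\emph{tower} $\T_d$ is the module $\F[U,U^{-1}]/U\F[U]$, where $U$ has degree
$-2$ and the lowest nonzero element has degree $d$. The \emph{graded dimension}
of a graded vector space $W$ is $\sum_n(\dim W_n)z^n$.

\subsection{Correction terms and reduced homology}

Let $\s$ be a $\Spinc$ structure on a rational homology sphere $Y$. For large
$N$, the submodule $U^NHF^+(Y,\s)$ is a tower. Its lowest degree is the
\emph{correction term} $d(Y,\s)$, and the finite dimensional quotient is
$\HFred(Y,\s)$. Define
$$P_Y(z)=\sum_{\s}z^{-d(Y,\s)}\cdot
\bigl(\text{graded dimension of }\HFred(Y,\s)\bigr).$$
Reversing orientation negates $d$, and exchanges the degrees $n$ and $-n-1$ of
$\HFred$; see \cite[Section 4]{OSabs} and \cite[Section 7]{OSfour}. Hence
\begin{equation}\label{dual}
P_{-Y}(z)=z^{-1}P_Y(z^{-1}).
\end{equation}

Let $L(p,q)$ be $p/q$--surgery on the unknot. We label the $\Spinc$ structures
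on a $p/q$--surgery by $i\in\Z/p\Z$ as in \cite{OSrat}. This labelling is
affine: passing from $i$ to $i+1$ is the action of a fixed generator of $H_1$,
the class of the core of the surgery torus (see also \cite[Section 4]{Wu}). For
$p>q>0$ and $0\leq i<p+q$, we have \cite[Proposition 4.8]{OSabs}
$$d(L(p,q),i)=\frac{(2i+1-p-q)^2-pq}{4pq}-d(L(q,p\bmod q),\,i\bmod q).$$
Subtracting the formulas for $i+q$ and $i$ gives the well-known identity
\begin{equation}\label{lens}
d(L(p,q),i+q)-d(L(p,q),i)=\frac{2i+1-p}{p}\qquad(0\leq i<p).
\end{equation}

\subsection{The rational surgery formula}

Let $C=CFK^\infty(K)$, and put
$$A_s=H_*(C\{i\geq0\text{ or }j\geq s\}),\qquad B=H_*(C\{i\geq0\})=\T_0,$$
with the gradings inherited from $C$. There are $U$--equivariant maps
$v_s,h_s\colon A_s\to B$, of degrees $0$ and $-2s$. They are induced by the
projections to $C\{i\geq0\}$ and to $C\{j\geq s\}\simeq C\{i\geq0\}$. Both are
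isomorphisms in high degrees, and so both are onto. For large $N$ we have
$U^NA_0\cong\T_{-2V}$, where $V=V(K)$ is a nonnegative integer.

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OSrat}]\label{cone}
Let $p,q>0$ and $0\leq i<p$. As an $\F[U]$--module, $HF^+(S^3_{p/q}(K),i)$
consists of the finitely supported sequences $a_n\in A_{\lfloor n/q\rfloor}$,
indexed by the integers $n\equiv i\pmod p$, such that
\begin{equation}\label{zigzag}
h(a_{n-p})+v(a_n)=0\qquad\text{for all }n.
\end{equation}
The grading of the summand $n=i$ is raised by $d(L(p,q),i)$, and the other
summands are graded so that the equations are homogeneous.
\end{thm}

This is the form that the mapping cone takes for positive slopes; see
\cite[Section 2]{NiWu} or \cite[Sections 2 and 3.1]{Gainullin}.

\subsection{Knots of genus one}\label{genusone}

Let $K$ have genus one. Then $\HFK(K,s)=0$ for $|s|>1$, while
$\HFK(K,1;\Z)\neq0$ \cite[Theorem 1.2]{OSgenus}. Let $F=F_K(z)$ be the graded
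dimension of $\HFK(K,1)$. Unless stated otherwise, we choose the field so that
$F\neq0$. For the mirror image $\bar K$, the symmetries of knot Floer homology
\cite[Section 3]{OSknot} give
\begin{equation}\label{mirror}
F_{\bar K}(z)=z^2F_K(z^{-1}).
\end{equation}
If $\widehat{HF}(S^3_1(K);\Z)\cong\Z$, then by \cite[Theorem 1.2]{OSlens} the
group $\HFK(K,s;\Z)$ is a copy of $\Z$ in degree $s-1$ for $s=-1,0,1$. This is
the knot Floer homology of the right-handed trefoil.

\subsection{The Casson--Gordon invariant}

When $H_1(Y)$ is finite cyclic, the total Casson--Gordon invariant $\tau(Y)$ is
defined, and $\tau(-Y)=-\tau(Y)$. Boyer and Lines \cite[Lemma 2.22]{BL} proved
that
$$\tau(S^3_{p/q}(K))=\tau(L(p,q))-\sigma(K,p),$$
where $\sigma(K,p)$ is the sum of the Levine--Tristram signatures of $K$ at the
$p-1$ nontrivial $p$--th roots of unity. Both $-\tau(L(p,q))/4$ and
$\sum_id(L(p,q),i)$ equal $p$ times the Dedekind sum $s(q,p)$; see
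\cite[Sections 3.1 and 3.2]{NiWu}. Therefore the invariant
$\theta(Y)=\tau(Y)+4\sum_\s d(Y,\s)$ changes sign with the orientation, and
\begin{equation}\label{theta}
\theta(S^3_{p/q}(K))=-\sigma(K,p)
+4\sum_{i=0}^{p-1}\bigl(d(S^3_{p/q}(K),i)-d(L(p,q),i)\bigr).
\end{equation}

\section{An equation in a group ring}\label{ring}

Let $H$ be a cyclic group of order $p$, written multiplicatively, and let
$\Sigma\in\Q[H]$ be the sum of its elements. We write $\doteq$ for equality up
to a factor $\pm g$ with $g\in H$. Congruences are modulo $p$. For $q$ prime to
$p$, say that $f\in\Q[H]$ \emph{has type $q$} if $H$ has a generator $c$ such
that
\begin{equation}\label{type}
(1-c)(1-x)f\doteq 1-x+x^2-\Sigma/p,\qquad\text{where }x=c^q.
\end{equation}

\begin{thm}\label{algebra}
Let $p\geq7$, and suppose that $f$ has both type $q$ and type $q'$. Then one of
the following holds.
\begin{enumerate}
\item $q'\equiv\pm q$.
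\item $p$ is odd, and each of $6q$ and $6q'$ is congruent to $3$ or $-3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c,x$ and $c',x'$ be the generators given by the two types. Write
$$c'=x^{\pm b},\qquad c=(x')^{\pm b'},\qquad x'=x^u,$$
where $b,b',u$ are prime to $p$ and $0<b,b'<p/2$. Put
$$Q_b(t)=(1-t+t^2)(1+t+\dots+t^{b-1}).$$

\smallskip
\noindent\textbf{Step 1: comparing the two equations.}
Multiply \eqref{type} by $1+x+\dots+x^{b-1}$, and use $1-x^b\doteq1-c'$ and
$x\Sigma=\Sigma$. Do the same with the two types exchanged. This gives
$$Q_b(x)-b\Sigma/p\ \doteq\ (1-c)(1-c')f\ \doteq\ Q_{b'}(x')-b'\Sigma/p.$$
So for some $\epsilon=\pm1$ and $g\in H$,
$$Q_b(x)-\epsilon gQ_{b'}(x')=(b-\epsilon b')\Sigma/p.$$
The left side has integer coefficients, and $|b-\epsilon b'|<p$. Hence
$\epsilon=1$, $b=b'$ and
\begin{equation}\label{invariant}
Q_b(x)=g\,Q_b(x^u).
\end{equation}
The relations $x=c^q$ and $x'=(c')^{q'}$ now read
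\begin{equation}\label{cong}
ubq\equiv\pm1,\qquad bq'\equiv\pm u.
\end{equation}
In particular $q'\equiv\pm u^2q$, so (1) holds whenever $u^2\equiv\pm1$.

\smallskip
\noindent\textbf{Step 2: locating the largest coefficient.}
Let $R(t)=Q_b(t)Q_b(t^{-1})$, and let $N(j)=N(-j)$ be the coefficient of $x^j$
in $R(x)\in\Z[H]$. By \eqref{invariant} we have $R(x)=R(x^u)$, that is,
$N(uj)=N(j)$. The identity $(t-1+t^{-1})^2=1+(t+t^{-1})(t-2+t^{-1})$ gives
$$R(t)=\sum_{|j|<b}(b-|j|)\,t^j+(t+t^{-1})(t^b-2+t^{-b}).$$
Thus the coefficients of $t,t^2,\dots,t^{b+1}$ in $R(t)$ are as follows, with
the largest ones underlined.
$$\begin{array}{l|l}
b=1&-2,\ \underline{1}\\
b=2&0,\ 0,\ \underline{1}\\
b=3&0,\ \underline{2},\ 0,\ 1\\
b=4&1,\ \underline{2},\ \underline{2},\ 0,\ 1\\
b\geq5&b-3,\ \underline{b-2},\ b-3,\ \dots,\ 2,\ 2,\ 0,\ 1
\end{array}$$
In the last row the coefficient of $t^j$ is $b-j$ for $2\leq j\leq b-2$.

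For $0<j<p/2$, the number $N(j)$ equals the coefficient of $t^j$ in $R(t)$,
unless $j=b$ and $p=2b+1$. In that case $b\geq3$ and the entry $0$ becomes $1$,
which does not affect the largest entries. Since $p\geq7$, the underlined
entries lie in the range $0<j<p/2$. Multiplication by $u$ permutes the pairs of
residues $\pm j$ with $0<j<p/2$, and it preserves $N$. It therefore permutes
the pairs at which the underlined entries occur.

\smallskip
\noindent\textbf{Case 1: $b\neq2,4$.} Here $2u\equiv\pm2$. If $p$ is odd, then
$u\equiv\pm1$. If $p$ is even, then $u$ is odd, so $u^2-1$ is a multiple of
both $2(u-1)$ and $2(u+1)$. Either way $u^2\equiv1$, and (1) holds.

\smallskip
\noindent\textbf{Case 2: $b=4$.} Here $p$ is odd, and $u$ permutes the two
pairs $\pm2$ and $\pm3$. Then $u^2$ fixes the pair $\pm2$, so
$u^2\equiv\pm1$, and (1) holds.

\smallskip
\noindent\textbf{Case 3: $b=2$.} Here $p$ is odd and $3u\equiv\pm3$. By
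\eqref{cong}, $6q\equiv\pm6uq\equiv\pm3$ and $6q'\equiv\pm3u\equiv\pm3$. So (2)
holds.
\end{proof}

\noindent\textbf{Remark.} Products $(1-c)(1-c')f$ are familiar from the theory
of torsions, where their fractional parts give the linking form; see Turaev
\cite{Turaev}. In those terms, the equality $b=b'$ comes from computing the
linking number of the two cores in two ways.

\section{Surgeries on genus one knots}\label{cosmetic}

From now on $K$ has genus one. We begin with the genus one case of computations
of Ni--Wu \cite{NiWu}, Ni--Zhang \cite{NiZhang} and Gainullin \cite{Gainullin}.

\begin{prop}\label{formula}
Over any field, $V\in\{0,1\}$, and $F$ has a nonzero constant term if $V=1$.
For $p,q>0$ and $Y=S^3_{p/q}(K)$, we have
\begin{align}
d(Y,i)&=d(L(p,q),i)-
\begin{cases}2V&\text{if }0\leq i<\min(p,q),\\
0&\text{if }q\leq i<p,\end{cases}\label{d}\\
P_Y(z)&=z^{2V-2}\bigl(qF-V\min(p,q)\bigr).\label{P}
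\end{align}
\end{prop}

\begin{proof}
Take a reduced model of $C$, so that every generator has $|i-j|\leq1$. Then
$v_s$ is an isomorphism for $s>0$, and $h_s$ is an isomorphism for $s<0$. Since
$v_0$ is onto,
$$\ker v_0\cong H_*(C\{i<0,\ j\geq0\})=C\{i=-1,\ j=0\}.$$
This module has graded dimension $z^{-2}F$ and is killed by $U$. It contains
the part of $\T_{-2V}$ in negative degrees, which proves the first assertion.

Fix $0\leq i<p$, and let $m$ be the number of integers $n\equiv i\pmod p$ with
$0\leq n<q$. Equation \eqref{zigzag} determines $a_n$ from $a_{n-p}$ when
$n\geq q$, and $a_{n-p}$ from $a_n$ when $n<p$. Both recursions reach zero,
because $h_sv_s^{-1}$ for $s>0$ and $v_sh_s^{-1}$ for $s<0$ lower degree in
$B$. If $m=0$, then $a_i$ is arbitrary and determines the rest, so $HF^+(Y,i)$
is a tower with lowest degree $d(L(p,q),i)$. If $m>0$, then $HF^+(Y,i)$ is the
module
$$M=\{(w_1,\dots,w_m)\in A_0^m\ :\ h_0(w_l)+v_0(w_{l+1})=0
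\text{ for }1\leq l<m\},$$
with its grading raised by $d(L(p,q),i)$.

Because $v_0$ is onto, $w_1$ can be chosen freely, and each later $w_l$ can be
chosen uniquely up to $\ker v_0$. So the graded dimension of $M$ is that of
$\T_0$ plus $mz^{-2}F$. For large $N$, the tower $U^NM$ lies in $(\T_{-2V})^m$
and maps onto the first factor, so its lowest degree is $-2V$. This proves
\eqref{d}, and shows that $i$ contributes $z^{2V}(mz^{-2}F-Vz^{-2})$ to $P_Y$.
As $i$ varies, the numbers $m$ add up to $q$, and $\min(p,q)$ of them are
positive. This proves \eqref{P}.
\end{proof}

The next two propositions give the reduction of Ozsv\'ath and Szab\'o
\cite{OSrat}. In the first we compare gradings relative to the correction
terms, as Hanselman does in \cite{Hanselman}.

\begin{prop}\label{opposite}
If $q,q'>0$, then $S^3_{p/q}(K)\not\cong S^3_{-p/q'}(K)$.
\end{prop}

\begin{proof}
Otherwise $S^3_{p/q}(K)\cong-S^3_{p/q'}(\bar K)$, a condition that is symmetric
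in $(K,q)$ and $(\bar K,q')$. Put $\bar V=V(\bar K)$. Equations \eqref{dual},
\eqref{mirror} and \eqref{P} give
$$z^{2V+2\bar V-1}\bigl(qF-V\min(p,q)\bigr)=q'F-\bar V\min(p,q')\,z^2.$$
If $V=\bar V=0$, this says $qF=q'zF$, which is impossible as $F\neq0$. By
symmetry we may therefore assume $V=1$. The lowest exponent $e$ of $F$ is then
at most $0$. So $z^e$ occurs on the right, while every exponent on the left is
greater than $e$.
\end{proof}

\begin{prop}\label{same}
Suppose that $q>q'>0$ and $S^3_{p/q}(K)\cong\pm S^3_{p/q'}(K)$. Then $V=1$,
$q\leq p$, and $K$ has the knot Floer homology of the right-handed trefoil.
\end{prop}

\begin{proof}
Setting $z=1$ in \eqref{dual} and \eqref{P} gives, over any field,
$$(q-q')F(1)=V\bigl(\min(p,q)-\min(p,q')\bigr)\leq V(q-q').$$
Since $V\leq F(1)$, equality holds and $F(1)=V$. By \eqref{P},
$\HFred(S^3_1(K))$ vanishes over every field. Hence
$\widehat{HF}(S^3_1(K);\Z)\cong\Z$, and Section~\ref{genusone} gives the knot
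Floer homology. Over our chosen field $F\neq0$, so $V=1$. The equality
$\min(p,q)-\min(p,q')=q-q'$ then forces $q\leq p$.
\end{proof}

The following argument is that of Boyer and Lines \cite{BL}, with correction
terms in place of the Casson--Walker invariant; compare \cite{NiWu}. The
orientation reversing version is due to Ichihara, Ito and Saito
\cite[Theorems 2.1 and 6.1]{IIS}.

\begin{prop}\label{bound}
Under the hypotheses of Proposition~\ref{same}, the homeomorphism reverses
orientation, and $2(q+q')\leq p-1$.
\end{prop}

\begin{proof}
By \eqref{theta} and \eqref{d}, the values of $\theta$ on the two manifolds are
$-\sigma(K,p)-8q$ and $-\sigma(K,p)-8q'$. They are unequal, so the orientation
is reversed and their sum is zero. Thus $4(q+q')=-\sigma(K,p)$. Each
Levine--Tristram signature of $K$ is the signature of a $2\times2$ matrix, so
$|\sigma(K,p)|\leq2(p-1)$.
\end{proof}

For a rational homology sphere $Y$, let $H=H_1(Y)$ act on the $\Spinc$
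structures by Poincar\'e duality. Choose one of them, $\s_0$, and put
$$f_Y=\frac12\sum_{g\in H}d(Y,g\s_0)\,g\ \in\Q[H].$$
Up to $\doteq$ and isomorphisms of $H$, this element depends only on the
unoriented manifold $Y$. These ambiguities do not affect its types. The next
proposition is the analogue for correction terms of the surgery formula for
Reidemeister torsion; compare \cite[Section 6]{Turaev}.

\begin{prop}\label{hastype}
If $V=1$, $0<q<p$ and $Y=S^3_{p/q}(K)$, then $f_Y$ has type $q$.
\end{prop}

\begin{proof}
Choose $\s_0$ and a generator $c$ so that $c^i\s_0$ has label $i$, and put
$x=c^q$. By \eqref{d},
$$f_Y=f_0-(1+c+\dots+c^{q-1}),\qquad\text{where }
f_0=\frac12\sum_{i=0}^{p-1}d(L(p,q),i)\,c^i.$$
By \eqref{lens},
$$(1-c)(x^{-1}-1)f_0=(1-c)\sum_{i=0}^{p-1}\frac{2i+1-p}{2p}\,c^i=\Sigma/p-1.$$
Therefore
$$(1-c)(1-x)f_Y=\Sigma/p-x-(1-x)^2=-(1-x+x^2-\Sigma/p),$$
as required.
\end{proof}

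\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $K$ by its mirror image negates both slopes, so we may assume
$q>0$ and $q>q'$. If $q'<0$, only part (1) is at issue, and it is
Proposition~\ref{opposite}. If $q'=0$, then $p=1$ and we must show that
$S^3_{1/q}(K)$ is not $S^3$. This follows from \eqref{d} when $V=1$, and from
\eqref{P} when $V=0$.

It remains to treat $q>q'>0$ with $S^3_{p/q}(K)\cong\pm S^3_{p/q'}(K)$. By
Proposition~\ref{bound} the orientation is reversed, which completes part (1).
Proposition~\ref{same} gives the knot Floer homology in part (2), so only the
slopes are left.

We have $p>2(q+q')\geq6$. In particular $p\geq7$ and
$q'\not\equiv\pm q\pmod p$. By Proposition~\ref{hastype}, the element $f_Y$ of
the common manifold has both type $q$ and type $q'$. Theorem~\ref{algebra}
shows that $p$ is odd and that $6q=np\pm3$ for some integer $n$, which must be
odd. Since $6\leq6q\leq3p-9$, we get $n=1$. The same argument applies to $q'$,
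so
$$6q'=p-3,\qquad 6q=p+3.$$
Thus $3$ divides $p$, and so it divides neither $q'$ nor $q=q'+1$. Hence
$q'=3k+1$, $q=3k+2$ and $p=18k+9$ for some $k\geq0$.
\end{proof}

\noindent\textbf{Remark.} Mathieu's slopes arise from Case 3 of
Theorem~\ref{algebra}, where $Q_2(t)=1+t^3$. For the pair $9/1$, $9/2$ one has
$u\equiv\pm4$, and \eqref{invariant} is the identity $1+x^3=1+x^{12}$ in the
group ring of $\Z/9\Z$.

\end{document}
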